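\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\quo}{\mathrm{quo}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{\trianglelefteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
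\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Gaps in the diameters of finite quotients and coset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Tointon conjectured that a finitely generated residually finite group is virtually nilpotent as soon as the diameters of its finite quotients are bounded below by a power of their orders. We ask how far this hypothesis can be relaxed. In general it cannot be relaxed at all: for every function $\alpha$ tending to zero we construct an amenable residually finite group, not virtually nilpotent, whose coset spaces of size $n>1$ all have diameter at least $n^{\alpha(n)}$. In the classical classes of groups, by contrast, there is a very wide gap. A finitely generated soluble or linear group that is not virtually nilpotent has coset spaces of logarithmic diameter. Such a group also has arbitrarily large quotients $Q$ of diameter $(\log|Q|)^{O(\log\log\log|Q|)}$, as do residually nilpotent groups that are not virtually nilpotent. Finally, we characterise the polycyclic groups that have quotients of logarithmic diameter, and show that exponential growth is not sufficient.
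\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's theorem \cite{gromov} identifies the finitely generated groups of polynomial growth with the virtually nilpotent ones. In the most familiar classes of groups much more is true: by theorems of Milnor \cite{milnor}, Wolf \cite{wolf} and Tits \cite{tits}, a finitely generated soluble or linear group that is not virtually nilpotent grows exponentially. Grigorchuk \cite{grig84} showed that growth strictly between polynomial and exponential does occur. It cannot come arbitrarily close to polynomial, however: Shalom and Tao \cite{st} proved a universal lower bound $r^{(\log\log r)^c}$, and Grigorchuk's Gap Conjecture \cite{griggap} predicts a threshold of $e^{\sqrt r}$. This paper is about what becomes of these statements when one may look only at the finite images of a group.

Let $G$ be a group, and let $S$ be a finite symmetric generating set containing the identity. For $H\le G$ write $\diam_S(G/H)=\min\{r:S^rH=G\}$. We define the \emph{quotient growth} and the \emph{coset growth} of $G$ by
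\begin{align*}
\quo_G(r)&=\max\{[G:N]:N\normal G,\ \diam_S(G/N)\le r\},\\
\cst_G(r)&=\max\{[G:H]:H\le G,\ \diam_S(G/H)\le r\}.
\end{align*}
These functions are non-decreasing, and
\[
\quo_G(r)\le\cst_G(r)\le|S^r|.
\]
Building on work of Breuillard--Tointon \cite{bt} and Khukhro--Valette \cite{kv}, Guo and Tointon \cite{gt} introduced the groups with \emph{uniformly almost flat quotients} and those with \emph{uniformly almost flat coset spaces}. In our notation these are the residually finite groups for which $\quo_G$, respectively $\cst_G$, is bounded by a polynomial. They proposed the following counterpart of Gromov's theorem.

\begin{conjecture}[Guo--Tointon {\cite[Conjecture 1.7]{gt}}]\label{conj:gt}
If $G$ is finitely generated and residually finite, and $\quo_G$ is bounded by a polynomial, then $G$ is virtually nilpotent.
\end{conjecture}

They proved this for residually torsion-free nilpotent groups, and proved the weaker statement with $\cst_G$ in place of $\quo_G$ for virtually polycyclic groups. Guo \cite{guo} extended the weaker statement to soluble and to linear groups, and proved the conjecture itself for certain abelian-by-cyclic groups. All of these results show that a growth function is not polynomial, without saying how large it has to be.

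Our purpose is to settle the analogues of the theorems of Milnor, Wolf, Tits, Shalom and Tao. The answers differ from those for ordinary growth. The first is that there is no gap of any size above polynomial growth, so that the hypothesis of Conjecture~\ref{conj:gt} is best possible.

\begin{thm}\label{thm:nogap}
Let $\omega:\N\to[0,\infty)$ be any function tending to infinity. Then there is a two-generator, amenable, residually finite group $\Gamma$ that is not virtually nilpotent and satisfies
\[
\cst_\Gamma(r)\le r^{\omega(r)}\qquad\text{for every }r\ge1.
\]
All finite quotients of $\Gamma$ are soluble of odd order.
\end{thm}

Given $\alpha:\N\to(0,1]$ tending to zero, we may take $\omega(r)=\inf_{n\ge r}1/\alpha(n)$. Every proper subgroup $H$ of finite index $n$ in $\Gamma$ then satisfies $\diam_S(\Gamma/H)\ge n^{\alpha(n)}$. No finite-index subgroup of $\Gamma$ surjects onto $\Z$. The example therefore also shows that one cannot weaken the polynomial hypothesis under which such a surjection is obtained in \cite{bt,kv}.

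For coset spaces, the theorems of Milnor, Wolf and Tits survive intact. Here and below, \emph{linear} means linear over some field, and $c$ denotes a positive constant depending on $G$ and $S$.

\begin{thm}\label{thm:coset}
Suppose $G$ is finitely generated, either virtually soluble or linear, and not virtually nilpotent. Then $\cst_G(r)\ge e^{cr}$ for all sufficiently large $r$.
\end{thm}

For quotients we obtain a slightly smaller bound, in a larger class of groups.

\begin{thm}\label{thm:quot}
Suppose $G$ is finitely generated and not virtually nilpotent. If $G$ is virtually soluble, linear, or virtually residually nilpotent, then
\begin{equation}\label{eq:main}
\quo_G(r)\ge\exp\bigl(r^{c/\log\log r}\bigr)
\end{equation}
for all sufficiently large $r$. If $G$ acts faithfully on a rooted tree of bounded valency, then \eqref{eq:main} holds for infinitely many $r$.
\end{thm}

In other words, such groups have arbitrarily large finite quotients $Q$ of diameter at most $(\log|Q|)^{O(\log\log\log|Q|)}$. In particular Conjecture~\ref{conj:gt} holds in all four classes, with a hypothesis that is almost exponentially weaker. The groups of Theorem~\ref{thm:nogap} act faithfully on locally finite rooted trees, so the bound on the valency cannot be dropped.

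One might expect that \eqref{eq:main} could be improved to an exponential bound for soluble groups. This is false even for polycyclic groups, where we can say exactly when it happens.

\begin{thm}\label{thm:poly}
Let $G$ be a virtually polycyclic group. If some finite-index subgroup of $G$ surjects onto a group of the form $\Z^n\rtimes\Z$ that is not virtually nilpotent, then $\quo_G(r)\ge e^{cr}$ for all sufficiently large $r$. Otherwise $\quo_G(r)=e^{o(r)}$.
\end{thm}

\begin{cor}\label{cor:cubic}
Let $\OO$ be the ring of integers of a totally real cubic field. Then the polycyclic group $\OO\rtimes\OO^\times$ has exponential coset growth, whereas its quotient growth is superpolynomial and subexponential.
\end{cor}

Guo and Tointon observed that the quotient and coset conditions give different polynomial exponents for the Heisenberg group \cite[Proposition 1.4]{gt}. Corollary~\ref{cor:cubic} shows that they can give different growth types altogether.

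Let us describe the proofs and their antecedents. The groups of Theorem~\ref{thm:nogap} act on trees whose valencies are rapidly increasing primes, and the stabiliser of the $n$th level is generated by elements of order the $n$th of these primes. This leaves no room for any finite quotient other than the obvious ones. Trees of increasing valency were used by Segal \cite{segal} to prescribe finite images with non-abelian simple factors, and were used with cyclic factors by Fink \cite{fink}. Our way of forcing amenability, by making the group resemble an amenable group at a sparse sequence of scales, is in the spirit of \cite{grig84,erschler}.

For soluble groups, a theorem of Groves reduces matters to affine groups over global fields, where we bound diameters using expansions with bounded digits. The function in \eqref{eq:main} counts primes $p$ for which $p-1$ divides a given integer, as in \cite{apr}. The upper bound in Theorem~\ref{thm:poly} rests on the theorem of Corvaja and Zannier on greatest common divisors, and hence on the Subspace Theorem; Corvaja, Rudnick and Zannier \cite{crz} made a related application to the order of a matrix modulo $N$. For linear groups that are not virtually soluble we follow Helfgott's method \cite{helfgott} of combining large girth with a product theorem. In characteristic zero, logarithmic diameter for such groups is closely related to the expansion theorem of \cite{sgv}. For residually nilpotent groups and groups acting on trees we adapt arguments of Grigorchuk \cite{grig89}, Lubotzky--Mann \cite{lm} and Wilson \cite{wilson} for ordinary growth, using the recent diameter bounds of Eberhard, Maini, Sabatini and Tracey \cite{emst}.

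We do not decide Conjecture~\ref{conj:gt} for arbitrary groups, and the groups of Theorem~\ref{thm:nogap} are not counterexamples to it (see Remark~\ref{rem:superpoly}). Nor do we know whether \eqref{eq:main} is sharp for the group of Corollary~\ref{cor:cubic}. The main question raised by our results is the following.

\begin{question}
Suppose $G$ is finitely presented, residually finite and not virtually nilpotent. Must \eqref{eq:main} hold for infinitely many $r$?
\end{question}

\section{Basic properties of quotient and coset growth}

We refer to the least $r$ with $g\in S^r$ as the \emph{length} of $g$, and use the same terminology in quotients of $G$. We begin with Schreier's lemma.

\begin{lem}\label{lem:schreier}
Suppose $H\le G$ and $\diam_S(G/H)\le m$, and put $T=S^{2m+1}\cap H$. Then $S^r\cap H\subseteq T^r$ for every $r$. In particular, $T$ generates $H$.
\end{lem}
\begin{proof}
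Given $s_1\cdots s_r\in H$, choose $x_i\in S^m$ with $s_1\cdots s_i\in Hx_i$ and $x_0=x_r=1$. Then $s_1\cdots s_r$ is the product of the elements $x_{i-1}s_ix_i^{-1}\in T$.
\end{proof}

Changing the generating set alters every diameter by at most a constant factor, so the conclusions of Theorems~\ref{thm:coset}--\ref{thm:poly} do not depend on $S$. Neither growth function increases on passing to a quotient. For subgroups of finite index we have the following; compare \cite[\S2]{gt}.

\begin{lem}\label{lem:index}
Let $G_0\le G$ have finite index. Then there is $C$ such that for all $r\ge1$ we have
\[
\cst_{G_0}(r)\le\cst_G(Cr)\qquad\text{and}\qquad\quo_G(r)\le C\quo_{G_0}(Cr).
\]
\end{lem}
\begin{proof}
Let $m=[G:G_0]$, and equip $G_0$ with the generating set $T=S^{2m+1}\cap G_0$. If $H\le G_0$ and $T^rH=G_0$, then $S^{m+(2m+1)r}H=G$. This gives the first inequality.

Now suppose $N\normal G$ and $S^rN=G$. The group $N$ is generated by $S^{2r+1}\cap N$, and $N\cap G_0$ has index at most $m$ in it. Hence $S^{r'}(N\cap G_0)=G$ with $r'=r+(2r+1)m$. Lemma~\ref{lem:schreier} then gives $T^{r'}(N\cap G_0)=G_0$. Finally, $[G_0:N\cap G_0]\ge[G:N]/m$.
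\end{proof}

The lemma does not transfer lower bounds on quotient growth from $G_0$ to $G$. When proving Theorem~\ref{thm:quot} we will therefore always construct normal subgroups of $G$ itself.

\section{Example: An amenable group with nearly flat coset spaces}\label{sec:example}

In this section we prove Theorem~\ref{thm:nogap}. Let $7\le p_0<p_1<\cdots$ be primes, to be chosen later, and put $\ell_n=\lfloor p_n/3\rfloor$. Note that $\ell_n\ge2$ and $2\ell_n+2<p_n$. Write $\Z_p$ for the cyclic group of order $p$.

Let $W_n$ be the inverse limit of the iterated wreath products $\Z_{p_k}\wr\cdots\wr\Z_{p_{n+1}}\wr\Z_{p_n}$, acting on the rooted tree whose successive levels have branching numbers $p_n,p_{n+1},\ldots$. Thus
\[
W_n=W_{n+1}^{\Z_{p_n}}\rtimes\langle a_n\rangle,
\]
where $a_n$ has order $p_n$ and conjugation $w\mapsto a_nwa_n^{-1}$ moves coordinate $i$ of the base group to coordinate $i+1$. Define $b_n\in W_n$ by
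\begin{equation}\label{eq:rec}
b_n=u_na_nu_n^{-1},
\end{equation}
where $u_n$ is the element of the base group with $a_{n+1}$ in coordinate $0$, with $b_{n+1}$ in coordinate $\ell_n$, and with $1$ elsewhere. This recursion has a unique solution, because the action of $b_n$ on the first $k$ levels is determined by that of $b_{n+1}$ on the first $k-1$ levels. Put
\[
\Gamma_n=\langle a_n,b_n\rangle,\qquad\Gamma=\Gamma_0,\qquad S=\{1,a_0^{\pm1},b_0^{\pm1}\}.
\]

Both $a_n$ and $b_n$ have order $p_n$. The element $z_n=b_na_n^{-1}$ lies in the base group. Its non-trivial coordinates are
\[
a_{n+1},\ a_{n+1}^{-1},\ b_{n+1},\ b_{n+1}^{-1}\qquad\text{in positions}\qquad0,\ 1,\ \ell_n,\ \ell_n+1,
\]
so it has order $p_{n+1}$. Let $K_n$ be the subgroup generated by the elements $a_n^iz_na_n^{-i}$. Then $\Gamma_n=K_n\rtimes\langle a_n\rangle$, and $K_n$ is the intersection of $\Gamma_n$ with the base group.

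\begin{lem}\label{lem:branch}
We have $K_n=[\Gamma_n,\Gamma_n]$ and $K_{n+1}^{\Z_{p_n}}\le K_n\le\Gamma_{n+1}^{\Z_{p_n}}$.
\end{lem}
\begin{proof}
The abelianisation of $\Gamma_n$ has exponent dividing $p_n$, so $z_n$ is trivial in it. Since $\Gamma_n/K_n$ is cyclic, the first assertion follows.

It is clear that $K_n$ lies in $\Gamma_{n+1}^{\Z_{p_n}}$ and projects onto each factor. Write $\ell=\ell_n$. The elements $z_n$ and $a_n^{\ell+1}z_na_n^{-\ell-1}$ have supports $\{0,1,\ell,\ell+1\}$ and $\{\ell+1,\ell+2,2\ell+1,2\ell+2\}$, which meet only at $\ell+1$. Their commutator is therefore supported on that coordinate, where it equals the commutator of $b_{n+1}^{-1}$ and $a_{n+1}$. The normal closure of this element in $\Gamma_{n+1}$ is $[\Gamma_{n+1},\Gamma_{n+1}]=K_{n+1}$. Hence $K_n$ contains the copy of $K_{n+1}$ in one coordinate, and by conjugation it contains the copy in every coordinate.
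\end{proof}

Let $V_n=\Z_{p_0}\times\cdots\times\Z_{p_{n-1}}$ be the $n$th level of the tree, and let $N_n$ be the kernel of the action of $\Gamma$ on $V_n$. Thus $N_0=\Gamma$, $N_1=K_0$ and $\bigcap_nN_n=\{1\}$. Lemma~\ref{lem:branch} and induction give
\[
N_{n+1}=K_n^{V_n}.
\]
Consequently, for every $n\ge0$,
\begin{equation}\label{eq:key}
\begin{gathered}
N_n\text{ is generated by elements of order }p_n,\\
N_n/N_{n+1}\text{ is a non-trivial elementary abelian }p_n\text{-group}.
\end{gathered}
\end{equation}
Put $f_n=[\Gamma:N_n]$, and note that $f_n$ depends only on $p_0,\ldots,p_{n-1}$.

\begin{lem}\label{lem:indexbound}
Every finite-index subgroup of $\Gamma$ contains some $N_n$. If $H$ is a proper subgroup with $\diam_S(\Gamma/H)\le r$, then for some $n\ge0$ we have
\[
p_n\le[\Gamma:H]\le f_n(2r+1)^{2f_n}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:key}, $N_n$ has trivial image in every finite quotient of order less than $p_n$. This proves the first assertion. Let $n$ be minimal such that $N_{n+1}\le H$. Then $N_n\not\le H$, so $[N_n:N_n\cap H]$ is a non-trivial power of $p_n$. This gives the lower bound.

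Fix a right transversal $X\ni1$ for $N_n$. There are at most $2f_n$ elements of $N_n$ of the form $xsy^{-1}$ with $x,y\in X$ and $s\in\{a_0,b_0\}$. As in Lemma~\ref{lem:schreier}, every element of $S^r$ is a product of at most $r$ of these elements and their inverses, followed by an element of $X$. These elements commute modulo $N_{n+1}$. Hence $S^r$ meets at most $f_n(2r+1)^{2f_n}$ cosets of $N_{n+1}$, which gives the upper bound.
\end{proof}

Let $F$ be the free group on $a,b$, with derived subgroup $F'$ and second derived subgroup $F''$. The formula \eqref{eq:rec} defines a homomorphism $\sigma_n:F\to F^{\Z_{p_n}}\rtimes\langle a_n\rangle$, sending $a$ to $a_n$ and $b$ to $ua_nu^{-1}$, where $u$ has $a$ in coordinate $0$ and $b$ in coordinate $\ell_n$. The element $w(a_n,b_n)$ is obtained from $\sigma_n(w)$ by substituting $a_{n+1},b_{n+1}$ for $a,b$ in each coordinate. The next lemma says that $\Gamma_n$ looks metabelian at scales below $\ell_n$.

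\begin{lem}\label{lem:metabelian}
If $w\in F''$ has length less than $\ell_n$, then $w(a_n,b_n)=1$.
\end{lem}
\begin{proof}
The group $(F/F')^{\Z_{p_n}}\rtimes\langle a_n\rangle$ is metabelian, so $\sigma_n(w)$ lies in the base group and each of its coordinates lies in $F'$. On the other hand, $\sigma_n(w)$ is a product of elements $a_n^ju^{\pm1}a_n^{-j}$, where $j$ ranges over the exponent sums of prefixes of $w$. Such an element has $a^{\pm1}$ in coordinate $j$ and $b^{\pm1}$ in coordinate $j+\ell_n$. Any two values $j,j'$ satisfy $|j-j'|<\ell_n$, and so $j\not\equiv j'+\ell_n\pmod{p_n}$. Each coordinate of $\sigma_n(w)$ is therefore a power of $a$ or a power of $b$. Being in $F'$, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogap}]
Suppose $p_0,\ldots,p_{n-1}$ have been chosen. We impose two lower bounds on $p_n$.

First, choose $R_n\ge\max(3,f_n)$ such that $\omega(r)\ge5f_n$ for all $r\ge R_n$, and require that
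\begin{equation}\label{eq:choice1}
p_n>f_n(2R_n+1)^{2f_n}.
\end{equation}

Second, iterating $\sigma_0,\ldots,\sigma_{n-1}$ gives a homomorphism $\varphi_n:F\to F^{V_n}\rtimes\Sym(V_n)$ that depends only on $p_0,\ldots,p_{n-1}$. There is $L_n$ such that each coordinate of $\varphi_n(w)$ has length at most $L_n$ times that of $w$. The image $M_n$ of $F$ in $(F/F'')^{V_n}\rtimes\Sym(V_n)$ is virtually metabelian, and hence amenable. By Kesten's criterion \cite{kesten} there is $k_n\ge1$ such that a uniformly random word of length $2k_n$ in $a^{\pm1},b^{\pm1}$ is trivial in $M_n$ with probability at least $(1-\frac1{n+2})^{2k_n}$. We require that
\begin{equation}\label{eq:choice2}
\ell_n>2k_nL_n.
\end{equation}

We now check the properties of the resulting group. Suppose $H\ne\Gamma$ and $\diam_S(\Gamma/H)\le r$, and let $n$ be given by Lemma~\ref{lem:indexbound}. By \eqref{eq:choice1} we have $r>R_n$, and so
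\[
[\Gamma:H]\le f_n(2r+1)^{2f_n}\le r^{5f_n}\le r^{\omega(r)}.
\]

By \eqref{eq:choice2} and Lemma~\ref{lem:metabelian}, every word of length $2k_n$ that is trivial in $M_n$ is trivial in $\Gamma$. The probability that a random walk returns at time $2k$ is at most the $2k$th power of its spectral radius. The spectral radius of simple random walk on $\Gamma$ is therefore at least $1-\frac1{n+2}$ for every $n$, and $\Gamma$ is amenable by Kesten's criterion.

Finally, $\Gamma$ is infinite and residually finite. By \eqref{eq:key} and Lemma~\ref{lem:indexbound}, its finite quotients are soluble of odd order. It follows that no finite-index subgroup surjects onto $\Z$, and so $\Gamma$ is not virtually nilpotent.
\end{proof}

\begin{remark}\label{rem:superpoly}
For $n\ge1$ the rank of $N_n/N_{n+1}$ lies between $|V_{n-1}|$ and $|V_n|\le f_n$. Lemma~\ref{lem:schreier} and \eqref{eq:choice1} therefore give $\diam_S(\Gamma/N_{n+1})\le f_n+(2f_n+1)f_np_n\le p_n^2$. Hence $\quo_\Gamma(p_n^2)\ge p_n^{|V_{n-1}|}$, and $\quo_\Gamma$ is not bounded by a polynomial.
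\end{remark}

\section{Soluble groups}\label{sec:soluble}

In this section we prove Theorems~\ref{thm:coset} and~\ref{thm:quot} for virtually soluble groups. From now on, implied constants may depend on $G$, on $S$, and on auxiliary data chosen in terms of them.

\subsection{Affine representations}

For a commutative ring $R$, let $\Aff(R)=R\rtimes R^\times$. Given a field $K$ and a homomorphism $\rho:G_0\to\Aff(K)$, we write $\rho(h)$ as $z\mapsto\chi(h)z+\beta(h)$. Call $\rho$ \emph{non-degenerate} if $\chi$ has infinite image and $\rho(G_0)$ contains a non-trivial translation. This is equivalent to $\rho(G_0)$ not being virtually nilpotent, so it is inherited by finite-index subgroups.

\begin{thm}[Groves \cite{groves}; see Breuillard \cite{breuillard} for this formulation]\label{thm:groves}
If $G$ is finitely generated, virtually soluble and not virtually nilpotent, then some finite-index subgroup $G_0$ has a non-degenerate homomorphism to $\Aff(K)$ for some field $K$.
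\end{thm}

We may take $G_0$ to be normal in $G$. We now put $\rho$ into a convenient form.

\begin{lem}\label{lem:form}
Suppose a finitely generated group $G_0$ has a non-degenerate homomorphism to the affine group of a field. Then it has one, $\rho:G_0\to\Aff(K)$, with the following properties.
\begin{enumerate}[(i)]
\item There is $\lambda\in\chi(G_0)$, not a root of unity, such that $K$ is either a number field or a finite extension of $\F_p(\lambda)$. Put $R_0=\Z$ in the first case and $R_0=\F_p[\lambda]$ in the second, and let $\OO$ be the integral closure of $R_0$ in $K$.
\item There is a non-zero non-unit $\delta\in R_0$, positive in the first case, such that $\rho(G_0)\le\Aff(R)$ for $R=\OO[1/\delta]$.
\item The group $T\subseteq R$ of translations in $\rho(G_0)$ generates $R$ as an $R_0[1/\delta]$-module.
\end{enumerate}
If the original field is a number field, then $\chi$ may be left unchanged.
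\end{lem}
\begin{proof}
Choose $\lambda\in\chi(G_0)$ of infinite order and a translation $\tau\ne0$ in the image. Let $A$ be the finitely generated ring generated by $\tau^{-1}$ and the coefficients of the elements of $\rho(G_0)$. We apply to these coefficients one of the following homomorphisms from $A$ to a field.
\begin{itemize}
\item In characteristic $p$ the element $\lambda$ is transcendental, and we take the quotient of $A\otimes_{\F_p[\lambda]}\F_p(\lambda)$ by a maximal ideal.
\item In characteristic zero with $\lambda$ algebraic, we take the quotient of $A\otimes\Q$ by a maximal ideal.
\item In characteristic zero with $\lambda$ transcendental, Chevalley's theorem provides an integer $m\ge2$ such that $\lambda-m$ is not a unit of $A\otimes\Q$. We take the quotient by a maximal ideal containing $\lambda-m$.
\end{itemize}
In each case the Nullstellensatz gives (i), and $\tau$ remains non-zero.

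Let $K_0\subseteq K$ be the subfield generated by $\chi(G_0)$. Composing $\beta$ with a $K_0$-linear map $K\to K_0$ that does not kill $\tau$, we may assume that $K=K_0$. The group $T$ is a non-zero module over $R_0[\chi(G_0)]$, so it spans $K$ over the fraction field of $R_0$. Since $\OO$ is a finitely generated $R_0$-module, (ii) and (iii) hold for any sufficiently divisible $\delta$.
\end{proof}

We keep this notation for the rest of the section. Fix $\tau_1,\ldots,\tau_t\in T$ generating $R$ over $R_0[1/\delta]$. If $I$ is a non-zero ideal of $R$, then $R/I$ is finite, so $\delta^{-1}$ is a power of $\delta$ modulo $I$. Hence
\begin{equation}\label{eq:span}
R/I\text{ is generated by }\tau_1,\ldots,\tau_t\text{ as an }R_0\text{-module}.
\end{equation}
When $K$ is a number field, let $\Sigma$ consist of the infinite places and the places dividing $\delta$, with absolute values normalised to satisfy the product formula. For non-zero $\theta\in R$ we have
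\begin{equation}\label{eq:norm}
|R/\theta R|=\prod_{v\in\Sigma}|\theta|_v.
\end{equation}
Since $\lambda$ is a unit of $R$ and not a root of unity, Kronecker's theorem gives $|\lambda|_v>1$ for some $v\in\Sigma$.

Our diameter bounds come from the following two observations. For $f\in\Z[x]$, write $\|f\|$ for the sum of the absolute values of the coefficients.

\begin{lem}\label{lem:digits}
Let $f\in\Z[x]$ be non-zero, and let $a\ge1$ and $n>\deg f$ be integers such that $f$ and $x^n-a$ have no common complex root. Then every element of $\Z[x]/(f,x^n-a)$ is represented by a polynomial of degree less than $n$ whose coefficients have absolute value at most $a\|f\|$.
\end{lem}
\begin{proof}
Identify $\Z[x]/(x^n-a)$ with $\Z^n$. The vectors $x^if$ with $0\le i<n$ are linearly independent. Modulo the lattice they span, every integer vector is therefore congruent to one of the form $\sum_it_ix^if$ with $0\le t_i<1$. Each coordinate of such a vector has absolute value at most $a\|f\|$.
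\end{proof}

\begin{lem}\label{lem:horner}
Let $v$ belong to an abelian normal subgroup, written additively, on which $g$ acts by conjugation. Suppose $v$ and $g$ have length at most $L$. If $P\in\Z[x]$ has degree less than $n$ and coefficients of absolute value at most $B$, then $P(g)v$ has length at most $n(B+2)L$.
\end{lem}
\begin{proof}
If $P=\sum_ic_ix^i$ then $P(g)v=v^{c_0}gv^{c_1}g\cdots gv^{c_{n-1}}g^{-(n-1)}$.
\end{proof}

\subsection{Coset spaces}

\begin{prop}\label{prop:solcoset}
Theorem~\ref{thm:coset} holds when $G$ is virtually soluble.
\end{prop}
\begin{proof}
For each non-zero ideal $I$, the group $G_0$ acts affinely on $R/I$, and the action is transitive by \eqref{eq:span}. By Lemma~\ref{lem:index} it suffices to find, for each large $n$, an ideal $I$ such that $|R/I|\ge e^{cn}$ and such that $0$ can be moved to any point of $R/I$ by an element of length $O(n)$.

In characteristic $p$, take $I=\theta R$ with $\theta\in\F_p[\lambda]$ irreducible of degree $n>\deg\delta$. Then $|R/I|\ge p^n$. By \eqref{eq:span}, every element of $R/I$ has the form $\sum_jP_j(\lambda)\tau_j$ with $P_j\in\F_p[x]$ of degree less than $n$, and Lemma~\ref{lem:horner} applies.

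In characteristic zero, take $I=(\lambda^n-\delta)R$, which is non-zero for large $n$. Let $f\in\Z[x]$ be the minimal polynomial of $\lambda$. By \eqref{eq:span} and Lemma~\ref{lem:digits}, every element of $R/I$ has the form $\sum_jP_j(\lambda)\tau_j$, where $\deg P_j<n$ and the coefficients are at most $\delta\|f\|$ in absolute value. Again Lemma~\ref{lem:horner} applies.

It remains to estimate \eqref{eq:norm} with $\theta=\lambda^n-\delta$. Let $v\in\Sigma$. If $|\lambda|_v>1$ then $|\theta|_v\sim|\lambda|_v^n$, and if $|\lambda|_v<1$ then $|\theta|_v\to|\delta|_v>0$. If $|\lambda|_v=1$ then $|\theta|_v\ge1$, since $|\delta|_v<1$ when $v$ is finite and $\delta\ge2$ when $v$ is infinite. The first case occurs at least once, so $|R/I|\ge e^{cn}$ for large $n$.
\end{proof}

\subsection{Quotients}

Let $g_1,\ldots,g_k$ be coset representatives for $G_0$ in $G$. Put $\rho_i(h)=\rho(g_i^{-1}hg_i)$ and $\chi_i(h)=\chi(g_i^{-1}hg_i)$. For a non-zero ideal $I$, let $E_I$ be the image of $G_0$ in $\Aff(R/I)^k$ under $(\rho_1,\ldots,\rho_k)$. The kernel of this map is normal in $G$. The corresponding quotient $Q_I$ of $G$ contains $E_I$ with index $k$, and \eqref{eq:span} gives
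\begin{equation}\label{eq:size}
|Q_I|\ge|R/I|.
\end{equation}

\begin{prop}\label{prop:exponent}
Suppose $K$ is a number field. If $\chi(h)^n\in1+I$ for every $h\in G_0$, then $\diam_S(Q_I)=O(n)$, where the implied constant is independent of $n$ and $I$.
\end{prop}
\begin{proof}
For each $i$, the elements $h$ for which $\chi_i(h)$ is a root of unity form a subgroup of infinite index in $G_0$. Finitely many such subgroups cannot cover $G_0$, so there is $g\in G_0$ such that no $\chi_i(g)$ is a root of unity. Let $f\in\Z[x]$ be the product of the minimal polynomials of the $\chi_i(g)$. No root of $f$ is a root of unity, and in particular $f(1)\ne0$. Replacing $n$ by a bounded multiple, we may assume that $n>\deg f$. Conjugation by $g$ makes the translation group $(R/I)^k$ into a $\Z[x]$-module annihilated by $f$ and by $x^n-1$.

Let $A\le R^k$ be the group of translations in the image of $G_0$ in $\Aff(R)^k$, and let $\bar A\normal E_I$ be its reduction modulo $I$. The $\Z[1/\delta]$-module generated by $A$ is finitely generated, so it is generated by finitely many elements of $A$, which we fix. As in \eqref{eq:span}, their images generate $\bar A$ as a group. Applying Lemmas~\ref{lem:digits} and~\ref{lem:horner} to each of them shows that every element of $\bar A$ has length $O(n)$.

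The group $E_I/\bar A$ is abelian. If $s\in E_I$ then $s^n$ is a translation $v\in(R/I)^k$. The element $(g-1)v$ is a commutator in $E_I$, so it lies in $\bar A$. Since $f(g)v=0$ and $f(x)\equiv f(1)$ modulo $x-1$, it follows that $f(1)v\in\bar A$. Thus $E_I/\bar A$ has exponent dividing $nf(1)$. It is generated by boundedly many elements of bounded length, so each of its elements has length $O(n)$. As $E_I$ has bounded index in $Q_I$, the proposition follows.
\end{proof}

To apply this we need large ideals modulo which all units have small order. These are supplied by a form of Prachar's argument. The case $K=\Q$ of the following theorem is due to Alford, Granville and Pomerance \cite[Theorem 3.1]{agp}.

\begin{thm}[Grantham {\cite[\S4]{grantham}}]\label{thm:grantham}
For each number field $K$ there are $\eta,\eps\in(0,1)$ such that the following holds for all sufficiently large $x$. Let $L$ be a squarefree integer with no prime factor exceeding $x^{(1-\eta)/2}$, whose prime factors have reciprocals summing to at most $\eps$. Then there is a positive integer $m\le x$ such that
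\[
\#\{d\mid L:dm+1\text{ is a prime that splits completely in }K\}\ge\frac{\eps}{\log x}\#\{d\mid L:d\le x^\eta\}.
\]
\end{thm}

\begin{prop}\label{prop:solquot}
Theorem~\ref{thm:quot} holds when $G$ is virtually soluble.
\end{prop}
\begin{proof}
Suppose first that $K$ is a number field. For large $y$, let $L$ be the product of the primes in $(y/2,y]$, and apply Theorem~\ref{thm:grantham} with $x=L^{1/\eta}$. Put $n=mL$, so that $n=e^{O(y)}$. The integer $L$ has at least $cy/\log y$ prime factors. Hence, after decreasing $c$, there are at least $e^{cy/\log y}$ primes $p\nmid\delta$ that split completely in $K$ and satisfy $p-1\mid n$.

Let $I$ be the ideal generated by their product. Then $R/I$ is a product of fields $\F_p$ with $p-1\mid n$, so Proposition~\ref{prop:exponent} gives $\diam_S(Q_I)=e^{O(y)}$. On the other hand, \eqref{eq:size} gives $\log_2|Q_I|\ge e^{cy/\log y}$. Taking $y$ to be a small multiple of $\log r$ proves \eqref{eq:main}.

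Now suppose $K$ has characteristic $p$, and put $e=[K:\F_p(\lambda)]$. For large $m$, let $\theta\in\F_p[\lambda]$ be the product of the monic irreducible polynomials of degree $m$, and put $I=\theta R$. Then $p^m/2\le\deg\theta\le p^m$, and $R/I$ is a product of $e$-dimensional algebras over $\F_{p^m}$. Every element of $\GL_e(\F_{p^m})$, and hence every unit of $R/I$, has order dividing
\[
n=p^e\prod_{j=1}^e(p^{jm}-1)=p^{O(m)}.
\]
Let $V$ be the group of translations in $E_I$. Then $E_I/V$ is abelian of exponent dividing $n$, so $Q_I/V$ has diameter $O(n)$. By Lemma~\ref{lem:schreier}, the $\F_p$-space $V$ has a basis consisting of elements of length $O(n)$, and its dimension is at most $kep^m$. Thus $\diam_S(Q_I)=p^{O(m)}$, while $\log_p|Q_I|\ge p^m/2$ by \eqref{eq:size}. This gives $\quo_G(r)\ge\exp(r^c)$ for all large $r$, which is stronger than \eqref{eq:main}.
\end{proof}

\section{Linear groups}\label{sec:linear}

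In view of Section~\ref{sec:soluble}, Theorems~\ref{thm:coset} and~\ref{thm:quot} for linear groups follow from the next proposition.

\begin{prop}\label{prop:linear}
If $G$ is a finitely generated linear group that is not virtually soluble, then $\quo_G(r)\ge e^{cr}$ for all sufficiently large $r$.
\end{prop}

We start by reducing $G$ to a finite field of controlled size.

\begin{lem}\label{lem:reduce}
Let $G$ be a finitely generated linear group. There is $d$ such that, for each $m\ge1$, there is a homomorphism $G\to\GL_d(\F_q)$ with $q=e^{O(m)}$ that kills no non-trivial element of $S^m$.
\end{lem}
\begin{proof}
A finitely generated field is a finite extension of a purely transcendental one. By restriction of scalars we may therefore assume that $G\le\GL_d(R_0[t_1,\ldots,t_s][1/\delta])$, where $R_0$ is $\Z$ or $\F_p$, and that $\delta g$ has polynomial entries for each $g\in S$. For each $g\in S^m\setminus\{1\}$, choose a non-zero entry $P_g$ of $\delta^m(g-1)$. It has degree $O(m)$, and when $R_0=\Z$ its coefficients are of size $e^{O(m)}$.

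Choose $q=e^{O(m)}$ greater than the degree of $P=\delta\prod_gP_g$. If $R_0=\F_p$, take $q$ to be a power of $p$. If $R_0=\Z$, take it to be a prime exceeding the absolute values of all coefficients of $\delta$ and of the $P_g$. Then $P$ is a non-zero polynomial over $\F_q$ of degree less than $q$, so it is non-zero at some point of $\F_q^s$. Evaluation at that point gives the required homomorphism.
\end{proof}

We use three results on finite groups. The first is the theorem of Larsen and Pink, in the following form.

\begin{thm}[{\cite[Theorem 0.2]{lp}}]\label{thm:lp}
For each $d$ there is $J$ such that every subgroup $Q\le\GL_d(\F_q)$ has normal subgroups $Q_2\le Q_1$ with the following properties: $[Q:Q_1]\le J$; the group $Q_2$ is soluble of derived length at most $J$; and $Q_1/Q_2$ is a direct product of at most $J$ simple groups of Lie type, each of rank at most $J$.
\end{thm}

The bounds on the number and the ranks of the simple factors are not part of the statement in \cite{lp}, but follow from it. Indeed, applied to subgroups of $Q$, that statement shows that $Q$ has no large alternating section, which bounds the ranks. It also shows that a subgroup of order coprime to $q$ has a diagonalisable subgroup of bounded index, so that its elementary abelian sections have bounded rank. Every simple group of Lie type has even order and order divisible by $3$ or $5$, so this bounds the number of factors.

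The other two results concern a finite simple group $T$ of Lie type and of rank at most $J$.
\begin{enumerate}[(i)]
\item If $A$ generates $T$, then $A^3=T$ or $|A^3|\ge|A|^{1+\eps}$, where $\eps=\eps(J)>0$ (Breuillard--Green--Tao \cite{bgt} and Pyber--Szab\'o \cite{ps}).
\item If $X$ is a non-trivial conjugacy class, then every element of $T$ is a product of $O_J(1)$ elements of $X\cup X^{-1}$ (Lawther--Liebeck \cite{ll}).
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
By the Tits alternative \cite{tits}, $G$ contains a free subgroup on two generators $x,y$, and we may assume that $x,y\in S$. Let $d$ be given by Lemma~\ref{lem:reduce} and $J$ by Theorem~\ref{thm:lp}. Fix a non-trivial word $w$ in the $J$th derived subgroup of the free group of rank two, and write $|w|$ for its length. Given a large $m$, let $Q\le\GL_d(\F_q)$ be an image of $G$, with $q=e^{O(m)}$, in which no non-trivial element of $S^{|w|(2m+2)}$ is killed. Let $Q_1,Q_2$ be as in Theorem~\ref{thm:lp}.

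We claim that the reduced words of length $m$ in $x,y$ are distinct modulo $Q_2$. If not, some non-trivial word $u$ of length at most $2m$ maps into $Q_2$. One of $xux^{-1}$ and $yuy^{-1}$, say $u'$, fails to commute with $u$. Then $u,u'$ are free generators of a free group, so $w(u,u')$ is a non-trivial element of $S^{|w|(2m+2)}$. Its image lies in the $J$th derived subgroup of $Q_2$, which is trivial. This contradiction proves the claim.

From now on we write $S$ also for its image in any quotient. By the claim, $S^{2m}\cap Q_1$ has at least $3^m/J$ elements modulo $Q_2$. Its projection to some simple factor $T_1$ of $Q_1/Q_2$ therefore has size at least $e^{cm}$. Let $T_1,\ldots,T_k$ be the conjugates of $T_1$ under $Q$, and let $\bar Q$ be the quotient of $Q/Q_2$ by the remaining factors. Then $|\bar Q|\ge e^{cm}$, and $P=T_1\times\cdots\times T_k$ is a normal subgroup of $\bar Q$ of index at most $J$. It suffices to show that every element of $P$ has length $O(m)$.

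The set $S^{2m+2J}\cap P$ generates $P$ by Lemma~\ref{lem:schreier}, and its projection to each $T_i$ has size at least $e^{cm}$. Since $|T_i|\le q^{d^2}=e^{O(m)}$, boundedly many applications of (i) give $D=O(m)$ such that $B=S^D\cap P$ generates $P$ and projects onto every $T_i$.

For $i\ne1$, Lemma~\ref{lem:schreier} shows that the kernel of the projection $P\to T_i$ is generated by elements of $B^3$. Hence there is $z_i\in B^3$ that is trivial in $T_i$ and non-trivial in $T_1$. If $z,z'\in P$ are non-trivial in $T_1$, then so is the commutator of $z$ and $bz'b^{-1}$ for some $b\in B$, because $T_1$ is non-abelian and simple. This commutator is trivial in every factor in which $z$ or $z'$ is trivial. Combining $z_2,\ldots,z_k$ in this way, we obtain a non-trivial element of the subgroup $T_1$ that lies in $B^{O(1)}$. Its conjugates under $B$ form a conjugacy class of $T_1$, so (ii) gives $T_1\subseteq B^{O(1)}$. The same holds for every $T_i$, and the proposition follows.
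\end{proof}

\section{Residually nilpotent groups and groups acting on rooted trees}

In this section we complete the proof of Theorem~\ref{thm:quot}. We use the following special case of a theorem of Eberhard, Maini, Sabatini and Tracey.

\begin{thm}[{\cite[Corollary 1.3]{emst}}]\label{thm:emst}
For each $D$ there is $C$ such that the following holds. If $Q$ is a finite group of exponent $e$ whose composition factors have order at most $D$, then $\diam_S(Q)\le Ce(\log3|Q|)^C$ for every symmetric generating set $S$ containing the identity.
\end{thm}

\begin{prop}\label{prop:resnil}
Suppose $G$ is finitely generated and virtually residually nilpotent. Then either $G$ is linear, or $\quo_G(r)\ge\exp(r^c)$ for all sufficiently large $r$.
\end{prop}
\begin{proof}
Let $G_0\normal G$ be a residually nilpotent subgroup of finite index, and write $P_p$ for its pro-$p$ completion.

Suppose first that some $P_p$ has infinite rank. Let $D_n$ be the $n$th dimension subgroup of $G_0$ in characteristic $p$. This is normal in $G$, and $G_0/D_n$ is a finite $p$-group of exponent at most $pn$. A theorem of Lazard \cite[Theorem 11.4]{ddms} states that a finitely generated pro-$p$ group has finite rank if two consecutive dimension subgroups coincide. Hence $[G:D_n]\ge2^{n-1}$.

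The chief factors of $G/D_n$ that lie in $G_0/D_n$ are centralised by $G_0$. They are therefore simple $\F_p[G/G_0]$-modules, and so all chief factors of $G/D_n$ have bounded order. It follows that $G/D_n$ has a quotient $Q$ with $2^{n-1}\le|Q|=O(2^n)$. This quotient has exponent $O(n)$, so it has diameter $n^{O(1)}$ by Theorem~\ref{thm:emst}. This gives the second alternative.

Now suppose that every $P_p$ has finite rank. Each is then linear over the $p$-adic integers \cite[Theorem 7.19]{ddms}, and so embeds as an abstract group in some $\GL_d(\C)$. We argue as in \cite{lm}. Let $\gamma_i$ denote the lower central series of $G_0$. The Hirsch length of $G_0/\gamma_i$ is at most the dimension of $P_2$, so some $\gamma_i/\gamma_{i+1}$ is finite, of order $m$ say. All later factors then have exponent dividing $m$.

A non-trivial element of $\gamma_i$ therefore has, in some $G_0/\gamma_j$, a finite order divisible by a prime $p\mid m$. A finitely generated nilpotent group modulo its torsion of order coprime to $p$ is residually a finite $p$-group, so this element survives in $P_p$. Hence $G_0$ embeds in $G_0/\gamma_i\times\prod_{p\mid m}P_p$, which is linear over $\C$. Inducing this representation shows that $G$ is linear.
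\end{proof}

\begin{prop}\label{prop:tree}
Suppose $G$ is finitely generated and acts faithfully on a rooted tree of bounded valency. Then either $G$ is virtually residually nilpotent, or $\quo_G(r)\ge\exp(r^c)$ for infinitely many $r$.
\end{prop}
\begin{proof}
For some $D$, the group $G$ is residually in the class $\mathcal C$ of finite groups whose composition factors have order at most $D$. Consider the primitive actions of $G$ whose images belong to $\mathcal C$.

If their degrees are bounded then there are only finitely many of them, so the intersection $G_0$ of their kernels has finite index. In each quotient of $G$ belonging to $\mathcal C$, the image of $G_0$ lies in the Frattini subgroup, which is nilpotent. Hence $G_0$ is residually nilpotent.

Otherwise $G$ has arbitrarily large primitive quotients $Q\in\mathcal C$. The socle of such a group is $T^n$ for some simple group $T$ of order at most $D$. Moreover $Q$ embeds in $\AGL_n(p)$ if $T$ has prime order $p$, and in $\Aut(T)\wr\Sym(n)$ if $T$ is non-abelian. All prime divisors $\ell$ of $|Q|$ are at most $D$. Now an element of $\Sym(n)$ of order $\ell^j$ satisfies $\ell^j\le n$. An element of $\GL_n(p)$ of order $\ell^j$ satisfies $\ell^j\le pn$ if $\ell=p$. If $\ell\ne p$, then $\ell^j$ divides $p^i-1$ for some $i\le n$, and so $\ell^j=O_D(n)$. Thus $Q$ has exponent $O(n^{O(1)})$, while $|Q|\ge2^n$. Theorem~\ref{thm:emst} gives $\diam_S(Q)\le(\log|Q|)^{O(1)}$, as required.
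\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:coset} and~\ref{thm:quot}]
Virtually soluble groups are covered by Propositions~\ref{prop:solcoset} and~\ref{prop:solquot}, and the remaining linear groups by Proposition~\ref{prop:linear}. Proposition~\ref{prop:resnil} reduces the virtually residually nilpotent case to the linear case. Proposition~\ref{prop:tree} reduces the case of rooted trees to the virtually residually nilpotent case.
\end{proof}

\section{Polycyclic groups}

In this section we prove Theorem~\ref{thm:poly} and Corollary~\ref{cor:cubic}. We need the following extension of the bound of Bugeaud, Corvaja and Zannier \cite{bcz} on $\gcd(a^n-1,b^n-1)$. Write $\mathrm h$ for the logarithmic Weil height.

\begin{thm}[Corvaja--Zannier \cite{cz}]\label{thm:cz}
Let $\OO$ be the ring of integers of a number field, and let $\eps>0$. Then all but finitely many pairs of multiplicatively independent units $u,v\in\OO^\times$ satisfy
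\[
\log|\OO/(u-1,v-1)|\le\eps\max(\mathrm h(u),\mathrm h(v)).
\]
\end{thm}

\subsection{Groups with exponential quotient growth}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:poly}]
If $\Z^d\rtimes_M\Z$ is not virtually nilpotent, then $M$ has an eigenvalue $\mu$ that is not a root of unity. A corresponding left eigenvector defines a non-degenerate homomorphism to $\Aff(\Q(\mu))$ whose multipliers are the powers of $\mu$. We are therefore in the situation of Lemma~\ref{lem:form}, with $G_0\normal G$ of finite index, $K$ a number field, and $\chi(G_0)=\langle\lambda\rangle$ infinite cyclic.

Take $I=(\lambda^n-1)R$. Proposition~\ref{prop:exponent} gives $\diam_S(Q_I)=O(n)$, and \eqref{eq:norm} and \eqref{eq:size} give
\[
|Q_I|\ge\prod_{v\in\Sigma}|\lambda^n-1|_v.
\]
The factors with $|\lambda|_v<1$ tend to $1$. Those with $|\lambda|_v>1$, of which there is at least one, grow exponentially.

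To treat the rest, choose $\kappa>0$ such that $|\lambda^j-1|_v>4\kappa$ for all $v\in\Sigma$ and $1\le j\le|\Sigma|$. If $|\lambda|_v=1$, the triangle inequality shows that $|\lambda^n-1|_v<\kappa$ for at most one of any $|\Sigma|+1$ consecutive values of $n$. Among any $|\Sigma|+1$ consecutive large integers there is therefore an $n$ for which all of these factors are at least $\kappa$. For this $n$ we have $|Q_I|\ge e^{cn}$.
\end{proof}

\subsection{Groups with subexponential quotient growth}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:index} we are free to pass to finite-index subgroups. By Mal'cev's theorem that polycyclic groups are virtually nilpotent-by-abelian \cite[Chapter 2]{segalbook}, we may assume that $G$ has a nilpotent normal subgroup $N$ with $G/N\cong\Z^s$. Let $A=N/[N,N]$. The simultaneous eigenvalues of $\Z^s$ on $A\otimes\C$ are characters $\chi$ with values in the units of some number field $K$. Replacing $\Z^s$ by a finite-index subgroup, we may assume that each of them has torsion-free image.

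We claim that no $\chi$ has infinite cyclic image. Suppose otherwise, and choose a non-zero homomorphism $\psi:N\to K$ with $\psi(hah^{-1})=\chi(h)\psi(a)$ for all $h\in G$ and $a\in N$. Choose $g$ with $\chi(g)\ne1$, and put $\beta(h)=\psi(hgh^{-1}g^{-1})$. Then
\[
\beta(hh')=\chi(h)\beta(h')+\beta(h),\qquad\text{and}\qquad\beta(a)=(1-\chi(g))\psi(a)\quad\text{for }a\in N.
\]
Thus $\chi$ and $\beta$ define a non-degenerate homomorphism $G\to\Aff(K)$. Its image is polycyclic, with a torsion-free group of translations and an infinite cyclic group of multipliers. It is therefore a group $\Z^n\rtimes\Z$ that is not virtually nilpotent, contrary to hypothesis. So the image of each non-trivial $\chi$ has rank at least two.

Let $A_0\le A$ consist of the elements whose images in $A\otimes\C$ lie in the sum of the generalised eigenspaces of the non-trivial characters. Let $N_0$ be the preimage of $A_0$ in $N$. The action on $A/A_0$ is unipotent, so $G/N_0$ is nilpotent and has polynomial growth. Fix a finite chain of submodules of $A_0$ in which each factor is either finite, or torsion-free and rationally irreducible. A factor $M$ of the second kind may be identified with a lattice in the field $K_\chi$ generated by the values of a non-trivial $\chi$, with $\Z^s$ acting through $\chi$.

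Now let $Q$ be a quotient of $G$ of diameter at most $r$, with $r\ge2$, and use bars to denote images in $Q$. Polynomial growth gives $|Q/\bar N_0|\le r^{O(1)}$. Let $B=\bar N/[\bar N,\bar N]$, and let $B_0$ be the image of $A_0$ in $B$, so that $|B/B_0|\le r^{O(1)}$. Let $\Lambda$ be the kernel of $\Z^s\to Q/\bar N$. Then $\Lambda$ has finite index and acts trivially on $B$, and by Lemma~\ref{lem:schreier} it is generated by vectors of norm $O(r)$.

Consider a factor $M\subseteq K_\chi$ as above. The group $\chi(\Lambda)$ has rank at least two, so it contains multiplicatively independent units $u,v$ of height $O(r)$. The corresponding factor of $B_0$ is a quotient of $M/((u-1)M+(v-1)M)$. Let $\OO$ be the ring of integers of $K_\chi$, and let $m$ be the index of $M$ in the fractional ideal $\OO M$. Then $(u-1)M+(v-1)M$ contains $m(u-1,v-1)\OO M$, so this factor has order at most
\[
m^{[K_\chi:\Q]}\,|\OO/(u-1,v-1)|.
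\]
By Theorem~\ref{thm:cz} this is $e^{o(r)}$, uniformly in $Q$. Multiplying over the factors gives $|B|=e^{o(r)}$.

Finally, $\bar N$ is nilpotent of bounded class. Each of its lower central factors has bounded rank and has exponent dividing $|B|$. Hence $|\bar N|\le|B|^{O(1)}$, and so $|Q|\le r^{O(1)}|\bar N|=e^{o(r)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
The group $G=\OO\rtimes\OO^\times$ is polycyclic and not virtually nilpotent, so Theorems~\ref{thm:coset} and~\ref{thm:quot} give the lower bounds. For the upper bound we apply Theorem~\ref{thm:poly}.

Let $G_1\le G$ have finite index, and let $T$ be its group of translations. Then $G_1/T$ has rank two by Dirichlet's unit theorem. An element of $G_1$ that commutes with a non-trivial translation lies in $T$, so every non-trivial normal subgroup of $G_1$ meets $T$ non-trivially. Every unit other than $\pm1$ generates the cubic field, so this intersection has finite index in $T$. Hence every proper quotient of $G_1$ is finite-by-abelian, and so virtually nilpotent. The same observations show that every abelian normal subgroup of $G_1$ lies in $T$, and therefore does not have cyclic quotient. Thus $G_1$ is not itself of the form $\Z^n\rtimes\Z$, and Theorem~\ref{thm:poly} gives $\quo_G(r)=e^{o(r)}$.
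\end{proof}

\end{document}
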